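\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Aut}{Aut}
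\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{Quandles determine arithmetic schemes with enough units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takahashi attached to an arithmetic scheme $X$ a topological quandle $Q(X)$,
built from the Frobenius automorphisms of its universal cover,
and recovered from it certain arithmetic curves of degree at most two.
We prove a reconstruction theorem in every dimension.

Let $X$ be normal, flat and of finite type over $\bZ$,
with one prime number invertible.
Then $Q(X)$ determines the zeta function and the field of constants of $X$.
If $X$ has enough units, then $Q(X)$ determines its function field,
and if $X$ is also finite over a torus,
$Q(X)$ determines $X$ among all schemes of that kind.
The open subschemes to which this applies form a basis of the topology
of any arithmetic scheme. In general they are not determined
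by their fundamental groups and zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

A quandle is a set with a binary operation $\rhd$ such that
each map $y\mapsto x\rhd y$ is an automorphism fixing $x$.
Joyce \cite{Joyce} and Matveev \cite{Matveev} attached a quandle to a knot
and showed that it is essentially a complete invariant.
Following the analogy between knots and primes,
Takahashi \cite{Takahashi} defined a counterpart for arithmetic schemes
of any dimension, and asked how much of the scheme it remembers.

In this paper an \emph{arithmetic scheme} is a normal, separated, integral scheme $X$
which is flat and of finite type over $\bZ$.
We write $\bQ(X)$ for its function field.
The algebraic closure $K$ of $\bQ$ in $\bQ(X)$ is its \emph{field of constants}.
The quandle $Q(X)$ is the space of closed points of the universal \'etale cover of $X$,
and $x\rhd y$ is the image of $y$ under the Frobenius automorphism at $x$.
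Giving $Q(X)$ amounts to giving the group $\pi_1(X)$
together with the list of Frobenius conjugacy classes.
The list has no labels: we are not told the residue field of a point,
or which points lie over the same prime.

Takahashi's reconstruction theorem concerns the complement of one prime
in $\Spec\cO_K$, where $[K:\bQ]\le 2$.
In higher dimension there is a further difficulty.
Only finitely many primes are invertible on $X$,
and the Kummer covers of $p$-power degree record only the values of units
in $\bF_q^\times\otimes\bZ_p$.
For most $q$ this group is very small,
so a large number of closed points can share one Frobenius class.
The quandle then tells us only how many they are.
We show that these numbers suffice.

Put $U=\cO(X)^\times$.
We say that $X$ \emph{has enough units} if, for every $e\ge1$,
the $e$-th powers of the elements of $U$ generate $\bQ(X)$ over $K$.
We say that $X$ is \emph{finite over a torus}
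if it has a finite morphism to some $\bG_{m,\bZ}^r$.
Equivalently, $X$ is affine and $\cO(X)$ is the integral closure of $\bZ[U]$ in $\bQ(X)$.

\begin{theorem}\label{thm_main}
Let $X$ and $X'$ be arithmetic schemes with fields of constants $K$ and $K'$.
Assume that a prime number $p$ is invertible on $X$,
and let $\varphi: Q(X)\to Q(X')$ be an isomorphism of topological quandles.
\begin{enumerate}
\item
The induced bijection between the closed points of $X$ and $X'$
preserves the orders of residue fields,
$p$ is invertible on $X'$,
and $\varphi$ determines an isomorphism $K\to K'$.
\item
If $X$ has enough units,
this isomorphism extends to an isomorphism $\bQ(X)\to\bQ(X')$.
\item
If in addition $X$ and $X'$ are finite over a torus,
the isomorphism in \textup{(2)} comes from an isomorphism of schemes $X'\to X$.
It has the same effect as $\varphi$ on $H^1(\pi_1(X),\bQ_p(1))$.
\end{enumerate}
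\end{theorem}

Nothing is assumed about $X'$ in (1) and (2), and the schemes may be singular.
Every arithmetic scheme has a basis of open subschemes
which satisfy all the hypotheses on $X$ (Example \ref{ex_basis}).
So do the rings of $S$-integers with an invertible prime.
The closed points are really needed:
the theorem distinguishes complements of lines in the plane
which have the same fundamental group and the same zeta function
(Example \ref{ex_lines}).

Here is the idea of the proof.
A theorem of Waldschmidt in $p$-adic transcendence
recovers the norms of the closed points.
After this, $\varphi$ identifies $U\otimes\bZ_p$ with its counterpart on $X'$,
and it preserves the sums $\sum_x\chi(u(x))$ for characters $\chi$ of $p$-power order.
By the density theorem, these sums give the traces of Galois elements
on the cohomology of Kummer sheaves.
We evaluate the traces on a decomposition group at $p$,
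a prime over which $X$ has no points at all.
As the order of $\chi$ grows, they behave like oscillatory integrals,
and their phases are the critical values of $u$.
Write $u=f_1^{\xi_1}\cdots f_n^{\xi_n}$ with $\xi\in\bZ_p^n$.
The logarithm of a critical value is an analytic function of $\xi$,
and its gradient is the logarithm of the critical point.
Thus the critical values determine the critical points,
and these are Zariski dense.

\begin{remark}
We describe the relation with earlier work.

(1)
Takahashi recovers the group from the quandle and then applies $p$-adic transcendence.
We begin in the same way.
His theorem allows a set of closed points of density one,
and includes one case with no invertible prime,
namely a split prime of an imaginary quadratic field.
We use all closed points and need an invertible prime.
For the fundamental group of an arithmetic curve without its Frobenius classes,
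see \cite[Ch.~XII]{NSW}, \cite{Ivanov} and \cite{Shimizu}.

(2)
Global fields are determined by suitably matched abelian $L$-functions \cite{CdSLMS}.
Curves over finite fields can be recovered from the position of their points
in the Jacobian \cite{BKT,Zilber}, or from $L$-functions \cite{BV}.
These results are one-dimensional,
and they use abelian covers which separate the points.
In higher dimension, Schmidt and Stix \cite{SS}, building on Mochizuki \cite{Mochizuki},
showed that a smooth variety over a number field has a basis of open subsets
determined by their fundamental groups.
Those subsets are aspherical. Our schemes need not be.

(3)
Coleman and McCallum \cite{CM} found that the wild local component
of a Jacobi sum Hecke character is governed by the critical value of $z^a(1-z)^b$.
This is the model for Section \ref{sec_local}.
The principle of stationary phase for \'etale sheaves
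is developed by Laumon \cite{Laumon},
and in rigid geometry by Ramero \cite{Ramero}.
The logarithmic Gauss map used in Section \ref{sec_reconstruction}
is studied in \cite{FK} and \cite{Huh}.
\end{remark}

Section \ref{sec_quandles} recalls the quandle and fixes notation for Kummer theory.
In Section \ref{sec_constants} we recover the norms, the constants and the traces.
Section \ref{sec_local} analyses the traces over a $p$-adic field.
The theorem is proved in Section \ref{sec_reconstruction},
and Section \ref{sec_examples} contains examples.

\section{Quandles and Kummer classes}\label{sec_quandles}

\subsection{Frobenius elements}

Let $X$ be an arithmetic scheme and $\tilde X$ its maximal unramified cover.
Let $G=\pi_1(X)$ be the Galois group of the function field of $\tilde X$ over $\bQ(X)$.
It acts on the set $Q(X)$ of closed points of $\tilde X$.
We topologize $Q(X)$ as the projective limit
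of the discrete sets of closed points of the finite subcovers.

For $x\in Q(X)$, the \emph{norm} $N(x)$ is the order of the residue field
of the image of $x$ in $X$.
Let $F_x\in G$ be the element which fixes $x$
and induces the $N(x)$-th power map on its residue field.
With these conventions, the operation of \cite[\S3]{Takahashi} is $x\rhd y=F_x^{-1}y$.
Objects attached to a second scheme $X'$ carry a prime.

\begin{lemma}\label{lem_group}
An isomorphism $\varphi:Q(X)\to Q(X')$ of topological quandles
induces an isomorphism $\sigma:G\to G'$ of profinite groups such that
$\varphi(gx)=\sigma(g)\varphi(x)$ and $\sigma(F_x)=F_{\varphi(x)}$.
\end{lemma}

\begin{proof}
The argument of \cite[\S4.1]{Takahashi} works in any dimension.
By the density theorem for arithmetic schemes \cite{SerreZeta},
the $F_x$ are dense in $G$,
and every finite Galois subcover has a completely split closed point.
So $G$ acts faithfully on $Q(X)$.
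Being compact, it embeds as a closed subset in the space of continuous
self-maps of $Q(X)$ with the compact-open topology.
Its image is the closure of the group generated by the maps $y\mapsto x\rhd y$.
Now let $\sigma$ be conjugation by $\varphi$.
\end{proof}

For an open subgroup $H\subset G$, let $X_H$ be the corresponding cover,
and put $H'=\sigma(H)$.
The set of closed points of $X_H$ is $H\backslash Q(X)$.
The Frobenius element of $x$ relative to $X_H$
is the least positive power of $F_x$ which lies in $H$.
Hence $\varphi$ is also an isomorphism $Q(X_H)\to Q(X'_{H'})$.
We use the letter $\varphi$ for the induced bijections of closed points as well.

\subsection{Kummer classes}

Let $K$ be the field of constants of $X$.
The generic fiber $X_K=X\otimes\bQ$ is a geometrically integral variety over $K$.
The groups $U=\cO(X)^\times$ and $\mathrm{Pic}(X)$
are finitely generated \cite{Samuel,Kahn}.
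Put $E=U\cap K^\times$.
It contains $\cO_K^\times$, and $U/E$ is free.
We write $U_H$ and $E_H$ for the corresponding groups on $X_H$.

Let $\Omega$ be the algebraic closure of $\bQ$ in the function field of $\tilde X$.
Suppose that $p$ is invertible on $X$.
Then $\Omega$ contains all $p$-power roots of $1$ and of $p$.
Let $\bZ_p(1)_\Omega$ be the Tate module of $\Omega^\times$
and $\epsilon:G\to\bZ_p^\times$ the cyclotomic character.
Since the Picard groups are finitely generated, the Kummer sequence gives
\begin{equation}\label{eq_kummer}
U_H\otimes\bZ_p=H^1(H,\bZ_p(1)_\Omega).
\end{equation}
We write such groups multiplicatively.

Fix an embedding $\bar\bQ\subset\bar\bQ_p$,
and let $\bZ_p(1)$ be the Tate module of $\bar\bQ^\times$.
For a finite extension $k$ of $\bQ$ or of $\bQ_p$, put
\[
\Gamma_k=\Gal(\bar k/k(\mu_{p^\infty})).
\]
An element $a\in k^\times\otimes\bZ_p$ defines a Kummer homomorphism
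$\kappa_a:\Gamma_k\to\bZ_p(1)$, which is zero if $a$ is torsion.
In the $p$-adic case we extend the Iwasawa logarithm
to a $\bZ_p$-linear map $\log:k^\times\otimes\bZ_p\to k$.

\begin{lemma}\label{lem_kappa}
\textup{(1)}
We have $\kappa_a\ne0$ if $k$ is a number field and $a$ is not torsion,
or if $k$ is $p$-adic and $\log a\ne0$.

\textup{(2)}
Given finitely many nonzero continuous homomorphisms
from $\Gamma_k$ to free $\bZ_p$-modules of finite rank,
the elements lying in none of their kernels are dense in $\Gamma_k$.
\end{lemma}

\begin{proof}
In both cases of (1), the class of $a$ in $H^1(k,\bZ_p(1))$ has infinite order.
The kernel of restriction to $\Gamma_k$ is the finite group
$H^1(\Gal(k(\mu_{p^\infty})/k),\bZ_p(1))$.
In (2), each kernel is closed and of infinite index, hence nowhere dense.
\end{proof}

\subsection{Traces}

Let $\ell\ne p$ be a prime, to be chosen later.
Let $\fX$ be the group of characters $\chi:\bZ_p(1)\to\bar\bF_\ell^\times$ of finite order.

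\begin{definition}
Let $Y$ be a variety over $k$, $u\in\cO(Y)^\times\otimes\bZ_p$ and $\chi\in\fX$.
The Kummer torsor of $u$ and the character $\chi$ define
a local system $\cL_\chi(u)$ of rank one on $Y_{k(\mu_{p^\infty})}$.
For $w\in\Gamma_k$ we put
\[
t_{Y,u}(w,\chi)=\sum_i(-1)^i\,
\mathrm{tr}\bigl(w\mid H^i_c(Y_{\bar k},\cL_\chi(u))\bigr)\in\bar\bF_\ell .
\]
\end{definition}

If $\chi$ has order $p^m$, the sheaf depends only on $u$ modulo $p^m$-th powers.
It is defined over $k(\mu_{p^m})$ and has coefficients in a finite field,
so the trace is locally constant in $w$.
We have $\cL_\chi(u^e)=\cL_{\chi^e}(u)$ for $e\in\bZ_p$,
and we fix signs so that
\begin{equation}\label{eq_twist}
t_{Y,au}(w,\chi)=\chi(\kappa_a(w))\,t_{Y,u}(w,\chi)
\qquad(a\in k^\times\otimes\bZ_p).
\end{equation}

\section{Reconstruction of norms, constants and traces}\label{sec_constants}

In this section $X$, $X'$, $p$ and $\varphi$ are as in Theorem \ref{thm_main}.
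We make no assumption on units.

\subsection{Norms}

We need the following consequence of $p$-adic transcendence theory.
It is due to Waldschmidt \cite{Waldschmidt},
following Serre \cite[Ch.~III]{SerreAbelian}.
See \cite{Henniart} or \cite[\S2.4]{BH}.

\begin{theorem}\label{thm_waldschmidt}
Let $L$ be a number field and $\psi:\Gal(\bar L/L)\to\bZ_p^\times$ a continuous character.
Assume that, at almost all primes, $\psi$ is unramified
and its value on Frobenius is algebraic.
Then there are an integer $e\ge1$, a nonzero ideal $\fm$,
and integers $a_\tau$ indexed by the embeddings $\tau:L\to\bar\bQ$,
such that $\psi^e$ takes the value $\prod_\tau\tau(\alpha)^{a_\tau}$
on the ideal $(\alpha)$ for all totally positive $\alpha\equiv1\bmod\fm$.
\end{theorem}

\begin{proposition}\label{prop_norms}
We have $N(\varphi(x))=N(x)$ for all $x\in Q(X)$.
The prime $p$ is invertible on $X'$, and $\epsilon'\circ\sigma=\epsilon$.
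\end{proposition}

\begin{proof}
Put $\psi=\epsilon\circ\sigma^{-1}$, so that $\psi(F_{\varphi(x)})=N(x)$.
Let $Y$ be the smooth locus of $X'_{K'}$. Its fundamental group surjects onto $G'$.
By Katz and Lang \cite[Theorem 1]{KL}, the kernel of
$\pi_1(Y)^{\mathrm{ab}}\to\Gal(\bar K'/K')^{\mathrm{ab}}$ is finite.
So some power $\psi^e$ comes from a character $\psi_0$ of $\Gal(\bar K'/K')$.

Over almost every prime $\fq$ of $K'$, the fiber of $X'$ is geometrically integral,
and it has a rational point by the Lang--Weil estimate.
At such a prime $\psi_0$ is unramified and $\psi_0(\fq)$ is a positive integer.
Apply Theorem \ref{thm_waldschmidt}, enlarging $e$,
and take $\fm$ divisible by the remaining primes.
The character $\prod\tau^{a_\tau}$ of $\mathrm{Res}_{K'/\bQ}\bG_m$
takes rational values on a Zariski dense set of rational points.
It is therefore Galois invariant, and all $a_\tau$ are equal to one integer $a$.
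For almost all $\fq$, some power of $\fq$ has a generator $\alpha$ as in the theorem,
so positivity gives $\psi_0(\fq)=N(\fq)^a$.
Thus $a>0$, and $\psi_0$ is the $a$-th power of the cyclotomic character.

This power is consequently unramified on $X'$.
If $X'$ had a nonempty fiber over $p$, the local ring at a generic point
of that fiber would be a discrete valuation ring of mixed characteristic.
The cyclotomic character has infinite image on the inertia group of such a ring.
Hence $p$ is invertible on $X'$,
and $N(x)^e=N(\varphi(x))^a$ for all $x$.
Both schemes have closed points of prime norm,
so $e/a$ and $a/e$ are integers. Thus $a=e$.
The last assertion follows from the density of the $F_x$.
\end{proof}

\subsection{Values of units}

Every $\bZ_p$-linear isomorphism $j:\bZ_p(1)_\Omega\to\bZ_p(1)_{\Omega'}$
is now equivariant for $\sigma$. By \eqref{eq_kummer} it gives isomorphisms
\[
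\Phi:U_H\otimes\bZ_p\to U'_{H'}\otimes\bZ_p,
\]
compatible with shrinking $H$ and with conjugation by $G$.

\begin{lemma}\label{lem_normalize}
There is a unique $j$ for which $\Phi(p)/p$ is torsion.
\end{lemma}

\begin{proof}
Take any $j$, and use $j$ and $\sigma$ to regard Kummer cocycles of $p$
on $X$ and on $X'$ as maps $c,c':G\to\bZ_p(1)_{\Omega'}$.
If $N(x)\equiv1\bmod p^n$, each of $c(F_x)$ and $c'(F_x)$ is divisible by $p^n$
exactly when $p$ is a $p^n$-th power in $\bF_{N(x)}$.
By density, $c(g)$ and $c'(g)$ have the same valuation for every $g\in\ker\epsilon$.
On $\ker\epsilon$ both maps are homomorphisms, so they differ by a unit.
Rescale $j$ so that they agree there.
Then $\Phi(p)/p$ comes from the finite group $H^1(\epsilon(G),\bZ_p(1))$.
Uniqueness holds because $p$ is not torsion.
\end{proof}

We fix this $j$.
Let $w\in\Gal(\bar\bQ/\bQ)$.
We say that a statement holds for primes $\fQ$ of $\bar\bQ$ \emph{near $w$}
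if it holds whenever $\fQ$ has large enough residue characteristic
and has a Frobenius element close enough to $w$.
Such primes exist by Chebotarev's theorem.
We always write $q$ for the residue characteristic of $\fQ$.

\begin{lemma}\label{lem_values}
Let $H\subset G$ be open, $n\ge1$, and $w\in\Gamma_\bQ$ with $\kappa_p(w)\ne0$.
For $\fQ$ near $w$, every closed point $y$ of $X_H$ of norm $q$ satisfies
\[
(\Phi u)(\varphi(y))=u(y)\quad\text{in }\bF_q^\times\otimes\bZ/p^n
\qquad\text{for all }u\in U_H\otimes\bZ_p .
\]
\end{lemma}

\begin{proof}
Let $p^c$ be the exact power of $p$ dividing $\kappa_p(w)$, and put $m=n+c$.
For $\fQ$ near $w$, the group $\bF_q^\times\otimes\bZ/p^m$ has order $p^m$,
the class of $p$ in it has order $p^n$,
and the torsion element $\Phi(p)/p$ has trivial values in it.

Lift $y$ to $x\in Q(X)$, and let $F\in H$ be its Frobenius element relative to $X_H$.
The Kummer cocycle of $u$ sends $F$ to an element of $\mu_{p^m}(\Omega)$,
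whose reduction at $x$ is $u(y)^{(q-1)/p^m}$.
Applying $j$ to this element and reducing at $\varphi(x)$
gives $(\Phi u)(\varphi(y))^{(q-1)/p^m}$.
Two isomorphisms $\mu_{p^m}(\Omega)\to\mu_{p^m}(\bF_q)$ differ by a unit $e$.
So $(\Phi u)(\varphi(y))=u(y)^e$ modulo $p^m$-th powers, with $e$ independent of $u$.
Taking $u=p$ gives $e\equiv1\bmod p^n$.
\end{proof}

\subsection{Constants}

\begin{proposition}\label{prop_constants}
For every open $H$, the map $\Phi$ sends $E_H\otimes\bZ_p$ onto $E'_{H'}\otimes\bZ_p$.
There is a unique isomorphism $\iota:\Omega\to\Omega'$
which induces $\Phi$ on $E_H\otimes\bQ_p$ for all $H$.
It satisfies $\iota\circ g=\sigma(g)\circ\iota$ for $g\in G$, and it induces $j$.
\end{proposition}

\begin{proof}
Let $L$ and $L'$ be the fields of constants of $X_H$ and $X'_{H'}$.
Let $M\subset\bar\bQ$ be a finite Galois extension of $\bQ$ into which both embed.

Suppose that $a\in E_H\otimes\bZ_p$ and $\Phi a\notin E'_{H'}\otimes\bZ_p$.
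Then for large $n$ the geometric monodromy group of the $\mu_{p^n}$-torsor
of $\Phi a$ has order greater than $[L:\bQ]$.
Take $w\in\Gamma_M$ with $\kappa_p(w)\ne0$, and $\fQ$ near $w$.
By the Lang--Weil estimate, $\Phi a$ takes more than $[L:\bQ]$ values
in $\bF_q^\times\otimes\bZ/p^n$ on the points of norm $q$.
But $a(y)$ depends only on the prime of $L$ below $y$.
This contradicts Lemma \ref{lem_values}.
The first assertion follows by symmetry.

Fix an embedding $\tau:L\to M$. For each embedding $\tau':L'\to M$ put
\[
\Gamma(\tau')=\{w\in\Gamma_M\mid
\kappa_{\tau a}(w)=\kappa_{\tau'\Phi a}(w)\text{ for all }a\in E_H\}.
\]
Let $w\in\Gamma_M$ with $\kappa_p(w)\ne0$, and let $n\ge1$.
For $\fQ$ near $w$ there is a point $y$ of $X_H$ of norm $q$ over $\tau^{-1}\fQ$.
The point $\varphi(y)$ lies over $\tau'^{-1}\fQ$ for some $\tau'$.
By Lemma \ref{lem_values}, $w$ satisfies the equations defining $\Gamma(\tau')$ modulo $p^n$.
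One $\tau'$ occurs for infinitely many $n$, and then $w\in\Gamma(\tau')$.
So $\Gamma_M$ is the union of $\ker\kappa_p$ and the groups $\Gamma(\tau')$.
By Lemma \ref{lem_kappa}, there is a $\tau'$ with
\[
\tau a=\tau'\Phi a\quad\text{in }M^\times\otimes\bQ_p\qquad(a\in E_H).
\]
The subspaces $\tau(E_H)\otimes\bQ$ and $\tau'(E'_{H'})\otimes\bQ$ of $M^\times\otimes\bQ$
thus have the same $\bQ_p$-span, so they are equal.

Now take $H$ so small that $L$ and $L'$ contain a $p^2$-th root of $p$.
Then neither is a CM field.
By Dirichlet's theorem, every proper subfield of $L$ has smaller unit rank than $L$.
So every subgroup of finite index in $E_H$ generates $L$, and likewise for $L'$.
It follows that $\tau L=\tau'L'$.
It also follows that $\iota_H=\tau'^{-1}\tau$ is the only embedding $L\to\Omega'$
which induces $\Phi$ on $E_H\otimes\bQ_p$.
By this uniqueness, the $\iota_H$ glue to an equivariant isomorphism $\iota$.
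Finally, the pair $(\sigma,\iota)$ carries the Kummer class of $p$ to that of $p$,
so $\iota$ induces $j$ by Lemma \ref{lem_normalize}.
\end{proof}

This proves Theorem \ref{thm_main} (1).
From now on we identify $\Omega$ and $\Omega'$ by $\iota$ and embed them in $\bar\bQ$.
In particular $K=K'$.

\subsection{Traces}

\begin{proposition}\label{prop_traces}
There is a finite extension $M$ of $K$ such that
\[
t_{X_K,u}(w,\chi)=t_{X'_K,\Phi u}(w,\chi)
\]
for all $\ell\ne p$, $u\in U\otimes\bZ_p$, $w\in\Gamma_M$ and $\chi\in\fX$.
\end{proposition}

\begin{proof}
Let $L=K(p^{1/p^2})$, let $M$ be its Galois closure over $\bQ$,
and let $H\subset G$ be the subgroup fixing $L$.
The generic fibers of $X_H$ and $X'_{H'}$ are $X_K\otimes_KL$ and $X'_K\otimes_KL$.
As we have just seen, distinct embeddings of $L$ differ on $E_H\otimes\bQ$.
So there is $a\in E_H$ such that $\tau(a)/a$ is not torsion
for any embedding $\tau:L\to M$ other than the inclusion.
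Replacing $a$ by a power, we may assume that $\Phi a=a$.

Fix $u$ and $\chi$.
By Lemma \ref{lem_kappa} and continuity, we may assume that
$\kappa_p(w)\ne0$ and that $\kappa_{\tau(a)/a}(w)\ne0$ for all these $\tau$.
Choose $n$ such that the latter elements are nonzero modulo $p^n$ and $\chi^{p^n}=1$.
Let $\fQ$ be near $w^{-1}$, and put $\fq=\fQ\cap L$.

A point $y$ of $X_H$ of norm $q$ lies over $\fq$
exactly when $a(y)$ and $a\bmod\fq$ agree in $\bF_q^\times\otimes\bZ/p^n$.
The same holds on $X'_{H'}$.
By Lemma \ref{lem_values}, $\varphi$ therefore gives a bijection
between the rational points of the two fibers over $\fq$,
under which $u$ and $\Phi u$ have the same values modulo $p^n$-th powers.
By generic base change and the Grothendieck trace formula \cite{SGA},
the geometric Frobenius at $\fQ$ has the same trace on both sides.
These traces are the traces of $w$.
\end{proof}

\section{Kummer sheaves over $p$-adic fields}\label{sec_local}

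In this section $k$ is a finite extension of $\bQ_p$.
We call $w\in\Gamma_k$ \emph{admissible} if $\kappa_{1+p^2}(w)\ne0$.
We study the trace of an admissible element as a function of $\chi$.

\subsection{Phases}

\begin{definition}
For functions $t,t':\fX\to\bar\bF_\ell$, we write $t\sim t'$
if they agree outside a finite set.
We say that $t$ \emph{has phase} $a\in\bZ_p(1)$
if the function $\chi\mapsto\chi(a)^{-1}t(\chi)$ is invariant under $\chi\mapsto\chi^e$
for all $e$ in an open subgroup of $\bZ_p^\times$.
\end{definition}

\begin{lemma}\label{lem_phases}
Let $t_1,\dots,t_r$ have distinct phases $a_1,\dots,a_r$.
If $\sum t_i\sim0$, then $t_i\sim0$ for each $i$.
\end{lemma}

\begin{proof}
For some $c\ge1$ we have
$t_i(\chi^{1+p^cs})=\chi(p^csa_i)\,t_i(\chi)$ for all $i$ and all $s\in\bZ_p$.
If $\chi$ has large order, the left sides add up to zero for every $s$,
and the characters $s\mapsto\chi(p^csa_i)$ are distinct.
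Distinct characters are linearly independent.
\end{proof}

\subsection{Flows on rigid spaces}

We regard rigid spaces as adic spaces.
Let $B$ be a smooth, separated, quasi-compact rigid space over $k$,
and $D$ a divisor with simple normal crossings on $B$.
Let $u=\prod f_i^{\xi_i}$, where $\xi_i\in\bZ_p$
and the $f_i$ are meromorphic on $B$ and invertible on $B\setminus D$.
Then $d\log u$ is a section of the vector bundle $\Omega^1_B(\log D)$.
Zeros of forms are always understood in this bundle.

Extend $\cL_\chi(u)$ by zero to $B$.
Its cohomology on $B_{\bC_p}$ is finite-dimensional \cite{Huber98,Berkovich}.
If $(B,D)$ comes from a proper variety, this is the cohomology with compact support
of the algebraic variety $B\setminus D$ \cite[\S3.7]{Huber96}.
Fix an admissible $w$, and write $t_{B,u}(\chi)$ for its alternating trace
on this cohomology.
Formula \eqref{eq_twist} holds here too.
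By the Mayer--Vietoris sequence, these functions satisfy inclusion and exclusion
for finite covers by quasi-compact open subsets.

\begin{lemma}\label{lem_flow}
\textup{(1)}
If the zero locus of $d\log u$ lies in a quasi-compact open subset $B'$,
then $t_{B,u}\sim t_{B',u}$.

\textup{(2)}
Let $u=\exp g$, where $g\in\cO(B)$ satisfies $|g|\le|p^2|$
and is invertible on $B\setminus D$.
If $dg/g$ has no zeros, then $t_{B,u}$ has phase $0$.
\end{lemma}

\begin{proof}
We first treat (2) and the case $B'=\emptyset$ of (1).
By inclusion and exclusion we may assume that $B$ is affinoid.
Then there is a vector field $\partial$, logarithmic along $D$,
which pairs to $1$ with $d\log u$ in (1), and with $dg/g$ in (2).
It is a bounded operator on $\cO(B)$.
So for small $s\in\bZ_p$ the series $\exp(s\partial)$ defines
a $k$-automorphism $\theta_s$ of $B$, which preserves $D$.
Hence $t_{B,u}=t_{B,\theta_s^*u}$.
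If $f$ is meromorphic and invertible outside $D$,
then $\partial f/f\in\cO(B)$, and for small $s$
\[
\theta_s^*f=f\cdot\exp\Bigl(\sum_{r\ge1}\frac{s^r}{r!}\,\partial^{r-1}(\partial f/f)\Bigr).
\]
Note also that, if $|h|\le|p^2|$ and $e\in\bZ_p$,
then $(\exp h)^e$ and $\exp(eh)$ agree modulo $p^m$-th powers for every $m$.

In (1) we have $\sum\xi_i\,\partial f_i/f_i=1$.
So $\theta_s^*u$ and $\exp(s)u$ define the same sheaves, and
\[
t_{B,u}(\chi)=\chi(\kappa_{\exp s}(w))\,t_{B,u}(\chi).
\]
For small $s\ne0$ we have $\kappa_{\exp s}(w)\ne0$, because $w$ is admissible.
Thus $t_{B,u}\sim0$.
In (2) we have $\theta_s^*g=\exp(s)g$,
so $t_{B,u}(\chi)=t_{B,u}(\chi^{\exp s})$ for all small $s$. This is the assertion.

For general $B'$ in (1), the closed set $B\setminus B'$ is quasi-compact.
It therefore lies in a quasi-compact open subset $B''$ on which $d\log u$ has no zeros.
Apply the case already proved to $B''$ and to $B'\cap B''$.
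\end{proof}

Let $J_d$ be the function $t_{B,u}$ for a small closed polydisc $B$
around $0\in\bA^d$, with $D=\emptyset$ and $u=\exp(y_1^2+\dots+y_d^2)$.
It depends on $w$. Up to $\sim$, it does not depend on the radius.

\begin{lemma}\label{lem_morse}
Assume that $B$ has pure dimension $d$, and that the zeros of $d\log u$
are finitely many nondegenerate zeros $b_1,\dots,b_r$, none of them on $D$.
After a finite extension of $k$, every admissible $w$ satisfies
\[
t_{B,u}(\chi)\sim\sum_i\chi(\kappa_{u(b_i)}(w))\,J_d(\chi),
\]
and $J_d(\chi)\ne0$ for all but finitely many $\chi$.
\end{lemma}

\begin{proof}
By the Morse lemma, over a finite extension of $k$ there are coordinates near $b_i$
in which $\log(u/u(b_i))=y_1^2+\dots+y_d^2$.
The formula follows from Lemma \ref{lem_flow} (1) and \eqref{eq_twist}.

Apply the formula to $(\bP^1)^d$ and $u=\prod y_i(1-y_i)$,
with $B\setminus D=(\bP^1\setminus\{0,1,\infty\})^d$.
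The only zero of $d\log u$ is $(1/2,\dots,1/2)$, and it is nondegenerate.
If $\chi^2\ne1$, the total cohomology has dimension one, by the K\"unneth formula.
So the trace of $w$ is nonzero.
\end{proof}

\subsection{Stationary phase}

Let $T=\bG_m^n$, with coordinates $z_1,\dots,z_n$.
For $\xi\in\bA^n$ put $\omega_\xi=\sum\xi_i\,d\log z_i$.
A \emph{critical point} of $\xi$ on a smooth locally closed subvariety $S\subset T$
is a zero of $\omega_\xi|_S$.
For an $n$-tuple $f$ and $\xi\in\bZ_p^n$ we write $f^\xi=\prod f_i^{\xi_i}$.

\begin{proposition}\label{prop_stationary}
Let $Y$ be a geometrically integral variety of dimension $d$ over $k$,
$f:Y\to T$ a morphism, and $V$ the closure of its image.
After a finite extension of $k$, there is a finite set $\cS$
of smooth, geometrically irreducible, locally closed subvarieties of $V$
with the following properties.
\begin{enumerate}
\item
If $\dim V=d$, exactly one member $S_0$ of $\cS$ has dimension $d$.
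Otherwise no member does, and we put $S_0=\emptyset$.
\item
Let $\xi\in\bZ_p^n$ lie outside a certain finite union of hyperplanes.
Then there is a finite set $P$ of critical points of $\xi$ on members of $\cS$,
containing all those on $S_0$, such that,
after a further finite extension of $k$, every admissible $w$ satisfies
\[
t_{Y,f^\xi}(w,\cdot)\sim\sum_{x\in P}t_x,
\]
where $t_x$ has phase $\kappa_{x^\xi}(w)$.
\item
If $x\in S_0$ is a nondegenerate critical point, then
$t_x(\chi)\sim\delta\,\chi(\kappa_{x^\xi}(w))J_d(\chi)$,
where $\delta$ is the degree of $Y\to V$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of $\cS$.}
Partition $Y$ into smooth irreducible locally closed subvarieties $Y_i$, with $Y_0$ open.
Choose smooth compactifications $\bar Y_i$, with simple normal crossings boundary $D_i$,
on which $f$ extends to a morphism to $(\bP^1)^n$.
Let $Y_i^+\subset\bar Y_i$ be the inverse image of $T$. It is proper over $T$.

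If $\dim V=d$, let $S_0$ be a smooth dense open subset of $V$
over which $Y_0^+$ is finite \'etale,
and which misses $f(D_0\cap Y_0^+)$ and all $f(Y_i^+)$ with $i\ne0$.
By generic smoothness, we can partition the complement of $f^{-1}(S_0)$
in $\coprod Y_i^+$ into finitely many smooth irreducible pieces with two properties.
Each piece lies in one stratum of the stratification defined by $D_i$,
and it maps smoothly onto a smooth locally closed subvariety of $V\setminus S_0$.
Let $\cS$ consist of these images, together with $S_0$ if it is nonempty.
Then (1) holds.

\emph{Localization.}
The complement of $Y_i^+$ is a union of components of $D_i$.
Along each of them, the residue of $f^*\omega_\xi$ is a nonzero linear form in $\xi$.
Assume that $\xi$ lies in none of their kernels.
Then the zero locus $Z_i$ of $f^*\omega_\xi$ on $\bar Y_i$ lies in $Y_i^+$.
Since $Z_i$ is proper and $T$ is affine, the set $P=\bigcup f(Z_i)$ is finite.
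At a point of $Z_i$, the form $f^*\omega_\xi$ vanishes
on the tangent space of the stratum through that point.
So $P$ consists of critical points on members of $\cS$.
It contains those on $S_0$, because $f$ is finite \'etale over $S_0$.

Enlarge $k$ so that $P\subset T(k)$,
and choose small disjoint closed polydiscs $B_x$ around the points $x\in P$.
Let $W_{i,x}$ be the inverse image of $B_x$ in $\bar Y_i$.
On it, $f^\xi$ defines the same sheaves as $x^\xi\exp g$, where
$g=\sum_r\xi_r\log(f_r/x_r)$. Put
\[
t_x(\chi)=\chi(\kappa_{x^\xi}(w))\sum_it_{W_{i,x},\exp g}(\chi).
\]
Traces with compact support are additive over the $Y_i$,
so Lemma \ref{lem_flow} (1) gives the formula in (2).

\emph{The phases.}
We show that $t_{W,\exp g}$ has phase $0$ for each connected component $W$ of $W_{i,x}$.
On the locus $g=0$ the sheaf is constant.
So this locus contributes a function independent of $\chi$, which has phase $0$.
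We may therefore assume that $g$ is not identically zero.

By principalization \cite{Temkin}, there is a proper morphism $W'\to W$,
which is an isomorphism outside $\{g=0\}$,
such that $W'$ is smooth and the inverse image $D'$ of $D_i\cup\{g=0\}$
has simple normal crossings.
By excision and proper base change, the traces for $(W,D_i)$ and for $(W',D')$
differ by the contribution of $\{g=0\}$.
The form $dg/g$ has no zeros on $(W',D')$.
Indeed, along $\{g=0\}$ it has nonzero residues.
Elsewhere $dg=f^*\omega_\xi$ does not vanish,
because $Z_i\cap W\subset f^{-1}(x)\subset\{g=0\}$.
Now apply Lemma \ref{lem_flow} (2).

\emph{Nondegenerate points.}
Let $x\in S_0$. If $B_x$ is small, then $W_{i,x}$ is empty for $i\ne0$,
and $W_{0,x}$ misses $D_0$.
The zeros of $dg$ on $W_{0,x}$ are the $\delta$ points over $x$.
They are nondegenerate if $x$ is, so (3) follows from Lemma \ref{lem_morse}.
\end{proof}

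\section{Reconstruction of arithmetic schemes}\label{sec_reconstruction}

\subsection{Critical points}

In this subsection all varieties are over $\bar k=\bar\bQ_p$.
We use two elementary facts.
First, for an irreducible variety $Z$, the map
\begin{equation}\label{eq_residue}
d\log:\bigl(\bar k(Z)^\times/\bar k^\times\bigr)\otimes_\bZ\bar k\to\Omega^1_{\bar k(Z)/\bar k}
\quad\text{is injective.}
\end{equation}
This is seen by taking residues on a normal compactification.
Second, let $V\subset T$ be closed and irreducible,
with stabilizer $\{\zeta\in T\mid\zeta V=V\}$.
Then $\bar k(V)$ is Galois over $\bar k(z_1^e,\dots,z_n^e)$,
and its group is the $e$-torsion of the stabilizer.
So these fields agree for all $e$ exactly when the stabilizer is trivial.

For a smooth irreducible locally closed subvariety $S\subset T$, put
\[
C_S=\{(x,\xi)\in S\times\bA^n\mid x\text{ is a critical point of }\xi\text{ on }S\}.
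\]
This is a vector bundle over $S$, and $\dim C_S=n$. By definition,
\begin{equation}\label{eq_liouville}
\textstyle\sum_i\xi_i\,d\log z_i=0\quad\text{on }C_S .
\end{equation}
Let $\gamma_S:C_S\to\bA^n$ be the projection.
Its fibers are the zero schemes of the forms $\omega_\xi|_S$.
Over a dense open subset of $\bA^n$ it is finite \'etale, possibly of degree zero,
and there all critical points are nondegenerate.

\begin{lemma}\label{lem_gauss}
If the closure $V$ of $S$ has trivial stabilizer, then $\gamma_S$ is dominant.
\end{lemma}

\begin{proof}
Suppose that the closure $R$ of the image has dimension $n-s$ with $s>0$.
Restrict to a dense open subset of $C_S$ which maps smoothly to the smooth locus of $R$.
Let $Z\subset V$ be a component of the fiber over a point $\xi$, so that $\dim Z=s$.
Differentiating \eqref{eq_liouville} gives $\sum d\xi_i\wedge d\log z_i=0$.
Hence $\omega_\eta|_Z=0$ for every $\eta$ in the tangent space of $R$ at $\xi$.
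By \eqref{eq_residue}, $n-s$ independent characters of $T$ are constant on $Z$.
So $Z$ is dense in a coset of a subtorus of dimension $s$.

Thus a dense open subset of $V$ is covered by the closed sets
$\{x\mid xT_1\subset V\}$, where $T_1$ runs over the nontrivial subtori.
There are countably many of these and $\bar k$ is uncountable,
so one of the sets is $V$. This contradicts the assumption.
\end{proof}

\subsection{Comparison of two varieties}

\begin{proposition}\label{prop_compare}
Let $k$ be a finite extension of $\bQ_p$.
Let $Y$ and $Y'$ be geometrically integral varieties of dimension $d\ge1$ over $k$,
with morphisms $f:Y\to T$ and $f':Y'\to T$.
Assume that the $f_i$ are multiplicatively independent modulo constants,
and that $\bar k(Y)=\bar k(f_1^e,\dots,f_n^e)$ for all $e\ge1$.
Let $A\in\mathrm{GL}_n(\bZ_p)$ and $b\in(k^\times\otimes\bZ_p)^n$, and assume that
\[
t_{Y,f^\xi}=t_{Y',\,b^\xi f'^{A\xi}}
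\qquad\text{for all }\xi\in\bZ_p^n\text{ and all }\ell\ne p .
\]
Then $A$ has rational entries, and there is a unique $\bar k$-isomorphism
$h:\bar k(Y)\to\bar k(Y')$ such that
$h(f^\xi)=f'^{A\xi}$ in $(\bar k(Y')^\times/\bar k^\times)\otimes\bQ$ for all $\xi\in\bZ^n$.

Moreover, for large $\ell$, the vectors $\xi$ such that
$t_{Y,f^\xi}(w,\cdot)\not\sim0$ for some $w\in\Gamma_k$ span $\bQ_p^n$.
\end{proposition}

\begin{proof}
We may enlarge $k$ freely.
Apply Proposition \ref{prop_stationary} to $f$ and to $f'$.
We obtain $V$, $\cS$, $S_0$, $\delta$ and $V'$, $\cS'$, $S'_0$, $\delta'$,
where we put $\delta'=0$ if $\dim V'<d$.
By assumption, $\dim V=d$, $\delta=1$ and $V$ has trivial stabilizer.

\emph{Step 1: branches of critical points.}
Take a small ball $\cB\subset\bZ_p^n$ around a general point.
For $\xi\in\cB$, the vectors $\xi$ and $A\xi$ then avoid the excluded hyperplanes,
and lie in the open sets over which the maps $\gamma_S$ are finite \'etale.
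The critical points of $\xi$ on members of $\cS$ are given
by finitely many power series $x(\xi)$ over $k$, convergent on $\cB$.
Likewise the critical points of $A\xi$ on members of $\cS'$
are given by power series $x'(\xi)$.
We call these series the \emph{branches} of $Y$ and of $Y'$.
A branch on $S$ is a local section of $\gamma_S$.
So its differential has rank $\dim S$, and its image is Zariski dense in $S$.

To the branches we attach the functions
\[
c(\xi)=\log\bigl(x(\xi)^\xi\bigr),\qquad
c'(\xi)=\log\bigl(b^\xi\,x'(\xi)^{A\xi}\bigr).
\]
They are convergent power series if $\cB$ is small.
By \eqref{eq_liouville}, their gradients are
\begin{equation}\label{eq_gradient}
\nabla c=\log x,\qquad \nabla c'={}^t\!A\log x'+\log b .
\end{equation}
In particular, the rank of the Hessian of $c$ or $c'$
is the dimension of the subvariety which carries the branch.

By Lemma \ref{lem_gauss} there is a branch $x_0$ on $S_0$. Let $c_0$ be its function.
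Any branch whose function equals $c_0$ lies on $S_0$ or on $S_0'$.
If $x$ is such a branch of $Y$, then \eqref{eq_gradient} gives $x=\zeta x_0$
for a constant $\zeta\in T$.
By Zariski density $\zeta V=V$, so $x=x_0$.

\emph{Step 2: matching the phases.}
Take $\ell$ larger than $\delta'$ times the number of branches of $Y'$.
Choose $\xi\in\cB$ at which any two distinct functions among the $c$ and $c'$
take distinct values. Such $\xi$ are dense in $\cB$.
Enlarge $k$ as required by Proposition \ref{prop_stationary} and Lemma \ref{lem_morse}.
By Lemma \ref{lem_kappa} there is an admissible $w$ with the following property:
if two of the elements $x(\xi)^\xi$ and $b^\xi x'(\xi)^{A\xi}$ have different logarithms,
their Kummer homomorphisms take different values at $w$.

Put $a=\kappa_{x_0(\xi)^\xi}(w)$.
Expand both sides of the assumed identity by Proposition \ref{prop_stationary},
and compare the terms of phase $a$ by Lemma \ref{lem_phases}.
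Only branches with function $c_0$ give such terms.
For $Y$, the only one is $x_0$. Suppose that $\nu$ branches of $Y'$ give such terms.
They lie on $S_0'$, and therefore
\[
\chi(a)J_d(\chi)\sim\nu\delta'\,\chi(a)J_d(\chi).
\]
Since $J_d\not\sim0$, we get $\nu\delta'\equiv1\bmod\ell$. Hence $\nu=\delta'=1$.
The same comparison shows that $t_{Y,f^\xi}(w,\cdot)\not\sim0$,
which proves the last assertion of the proposition.

Let $x_0'$ be the branch of $Y'$ just found.
Suppose that a torsion point $\zeta\in T$ stabilizes $V'$.
Then $\zeta x'_0$ takes values in $S_0'$ on a dense open subset of $\cB$,
and these values are critical points. So it is again a branch.
It gives the same phase as $x_0'$,
because torsion elements have trivial Kummer homomorphism.
Since $\nu=1$, we have $\zeta=1$. Thus $V'$ has trivial stabilizer too.

\emph{Step 3: the isomorphism.}
Form the fiber product of $\gamma_{S_0}$ and $A^{-1}\gamma_{S_0'}$
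over the open subset of $\bA^n$ where both are finite \'etale.
Let $Z$ be the component over $\bar k$ which contains the section $(x_0,x_0')$.
It dominates $V$ and $V'$.
So $\bar k(Y)=\bar k(V)$ and $\bar k(Y')=\bar k(V')$ are subfields of $\bar k(Z)$.
By \eqref{eq_gradient}, the identity
\[
d\log f={}^t\!A\;d\log f'
\]
holds on an analytic open subset of $Z$, hence on all of $Z$.
By \eqref{eq_residue}, we have $f^\eta=f'^{A\eta}$
in $(\bar k(Z)^\times/\bar k^\times)\otimes\bar k$ for all $\eta\in\bZ^n$.

The $f_i$ are independent in this space,
and the $f_i'$ have the same $\bar k$-span.
So both families are bases of one $\bQ$-subspace, and $A$ is rational.
Consequently some power of each $f_i$ is a constant times a monomial in the $f'_i$,
and conversely.
Both stabilizers are trivial, so the two subfields of $\bar k(Z)$ are equal.
This gives $h$.

Two choices of $h$ differ by an automorphism of $\bar k(V)$
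which multiplies each $z_i$ by a constant.
That is a translation stabilizing $V$, so it is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Part (1) was proved in Section \ref{sec_constants}.
It shows that $X$ and $X'$ have the same zeta function.
Its abscissa of convergence is the dimension \cite{SerreZeta},
so $X_K$ and $X'_K$ have the same dimension $d$.

\medskip
(2)
If $d=0$, both function fields are equal to $K$. Let $d\ge1$.
Choose units $f_1,\dots,f_n$ and $f_1',\dots,f_n'$ which give bases of $U/E$ and $U'/E'$.
By Proposition \ref{prop_constants} the ranks agree, and
\[
\Phi(f^\xi)=b^\xi f'^{A\xi}
\]
for some $A\in\mathrm{GL}_n(\bZ_p)$ and $b\in(E'\otimes\bZ_p)^n$.
Let $M$ be as in Proposition \ref{prop_traces},
and let $k$ be its closure in $\bar\bQ_p$.
Since $X$ has enough units,
Proposition \ref{prop_compare} applies to $Y=X_K\otimes_Kk$ and $Y'=X'_K\otimes_Kk$.
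We obtain an isomorphism $h:\bar k(Y)\to\bar k(Y')$.

The functions $f_i$ and $f_i'$ are defined over $K$.
By uniqueness, $h$ commutes with the group $\Aut(\bar k/K)$ of all field automorphisms.
The fixed fields of this group are $\bQ(X)$ and $\bQ(X')$.
So $h$ restricts to a $K$-isomorphism between them.

\medskip
(3)
Identify the function fields by $h$.
We claim that $\Phi$ is then the identity on $U\otimes\bQ_p$.
On $E\otimes\bQ_p$ this is Proposition \ref{prop_constants},
so we may assume that $d\ge1$.

The ring $\cO(X_K)$ is the integral closure of $K[U]$ in the function field,
and likewise for $X'$.
Every element of $U$ has a power in $K^\times U'$, and conversely.
Hence $X_K=X'_K$.
The group $\cO(X_K)^\times/K^\times$ is free.
So, by the defining property of $h$, the element
\[
\beta(\xi)=\Phi(f^\xi)/f^\xi
\]
lies in $K^\times\otimes\bZ_p$.
Proposition \ref{prop_traces} and \eqref{eq_twist} give
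\begin{equation}\label{eq_selftwist}
t_{X_K,f^\xi}(w,\chi)=\chi(\kappa_{\beta(\xi)}(w))\,t_{X_K,f^\xi}(w,\chi)
\qquad(w\in\Gamma_M).
\end{equation}

Take $\ell$ and $\xi$ as in the last assertion of Proposition \ref{prop_compare}.
For infinitely many $\chi$, the function $t_{X_K,f^\xi}(\cdot,\chi)$ on $\Gamma_M$ is nonzero.
Write it as a linear combination of traces of distinct irreducible representations,
and let $\rho$ be the direct sum of those which have a nonzero coefficient.
Then $\rho\ne0$. Its dimension is at most that of $H^*_c(X_{\bar K},\cL_\chi(f^\xi))$.
This is bounded independently of $\chi$,
since the cohomology can be computed from a fixed finite triangulation
of a compactification of $X_K(\bC)$ and its boundary.

Traces of distinct irreducible representations over $\bar\bF_\ell$ are linearly independent.
So \eqref{eq_selftwist} gives $\rho\cong\rho\otimes(\chi\circ\kappa_{\beta(\xi)})$.
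Taking determinants, we see that $\chi\circ\kappa_{\beta(\xi)}$ has bounded order.
The order of $\chi$ is unbounded, so $\kappa_{\beta(\xi)}=0$ on $\Gamma_M$.
By Lemma \ref{lem_kappa}, $\beta(\xi)$ is torsion.
These $\xi$ span $\bQ_p^n$, which proves the claim.

It follows that $U\otimes\bQ=U'\otimes\bQ$ in $\bQ(X)^\times\otimes\bQ$.
So $\bZ[U]$ and $\bZ[U']$ have the same integral closure,
that is, $\cO(X)=\cO(X')$.
By \eqref{eq_kummer}, the claim is the assertion about $H^1$. \qed

\begin{corollary}
In Theorem \ref{thm_main} \textup{(2)}, it suffices that
some connected finite \'etale Galois cover of $X$ has enough units.
\end{corollary}

\begin{proof}
Let $X_H$ be such a cover. Apply the theorem to $X_H$ and $X'_{H'}$.
The resulting isomorphism $h$ is the only one which agrees with $\iota$ on constants
and induces $\Phi$ on units modulo constants.
For $g\in G$, the isomorphism $\sigma(g)\,h\,g^{-1}$ has the same properties.
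So $h$ is equivariant, and we may take invariants.
\end{proof}

\section{Examples}\label{sec_examples}

\begin{example}\label{ex_basis}
Let $x$ be a point of an arithmetic scheme and $\Spec R$ an affine neighborhood of $x$.
Choose ring generators $g_1,\dots,g_r$ of $R$ which do not vanish at $x$.
Choose nonzero integers $c_i$ and a prime $p$
such that the $g_i-c_i$ and $p$ do not vanish at $x$ either.
Let $X$ be the open subset on which $p\prod g_i(g_i-c_i)$ is invertible.

The ring $\cO(X)$ is generated by units, so $X$ is finite over a torus.
Suppose that an automorphism of the geometric function field
multiplies $g_i$ and $g_i-c_i$ by constants $\zeta$ and $\zeta'$.
Then $\zeta g_i-c_i=\zeta'(g_i-c_i)$,
which forces $\zeta=\zeta'=1$ whenever $g_i$ is not constant.
So $X$ has enough units.
Thus the open subschemes which satisfy all the hypotheses of Theorem \ref{thm_main}
form a basis of the Zariski topology.
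\end{example}

\begin{example}\label{ex_lines}
Let $N$ be even and $B=\Spec\bZ[1/N]$.
Let $X\subset\bP^2_B$ be the complement of five lines,
no three of which meet in any fiber.
Each fiber has $q^2-4q+6$ points over $\bF_q$.
The ratios of the five linear forms embed $X$ as a closed subscheme of $\bG_{m,B}^4$.
A projective transformation which fixes the five lines is the identity,
so $X$ has enough units.

By Zariski's theorem, $\pi_1(X_{\bar\bQ})=\hat\bZ(1)^4$.
This group surjects onto the kernel of $\pi_1(X)\to\pi_1(B)$ \cite[Lemma 2]{KL}.
For a prime $r\nmid N$, inertia at $r$ acts trivially on that kernel,
so its $r$-part vanishes.
The Kummer covers of $\bG_{m,B}^4$ then show that
\[
\pi_1(X)\cong\Bigl(\prod_{p\mid N}\bZ_p(1)^4\Bigr)\rtimes\pi_1(B).
\]
Neither this group nor the zeta function depends on the lines.
By Theorem \ref{thm_main}, the quandle determines $X$.
It therefore determines the five lines up to a projective transformation,
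since the plane with these lines is the log canonical model of $X_\bQ$.
Such arrangements have two moduli.
\end{example}

\begin{example}
Neither the invertible prime nor the hypothesis on units can simply be dropped.
The schemes $\Spec\bZ$ and $\Spec\bZ[\sqrt{-1}]$ are simply connected,
so both quandles are countable discrete sets with the trivial operation.

Over $B=\Spec\bZ[1/2]$, consider the projective line and the conic $x^2+y^2+z^2=0$.
Both have fundamental group $\pi_1(B)$,
and their fibers over each closed point of $B$ are isomorphic.
So their quandles are isomorphic, while their function fields are not.
\end{example}

\end{document}
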